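\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}
\title{Siu's theorem in the plurifine topology\\ for positive plurisubharmonic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a positive current of bidimension $(p,p)$ with $dd^cT\geq0$ on an arbitrary complex manifold, and let $E_c$ be the set where its Lelong number is at least $c$. For $0<a<b$ we show that, locally for the plurifine topology, a finely analytic set of dimension at most $p$ lies between $E_b$ and $E_a$. The set of positive Lelong numbers is a countable union of such sets, is locally pluripolar, and has even Hausdorff dimension. The plurifine topology cannot be avoided: every germ of a finely holomorphic graph in $\C^2$ occurs, already for $dd^c$-closed currents. We also answer in the negative a question asked by Dinh in 2002.
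\end{abstract}

\section{Introduction}
A positive harmonic function $h$ on a smooth complex curve $Z$ defines a $dd^c$-closed current $h[Z]$, whose Lelong number along $Z$ is $h$. So Siu's analyticity theorem \cite{Siu} does not extend word for word to $dd^c$-closed currents, as noted in \cite[Section 5]{Vig}. The example suggests that the upper level sets of Lelong numbers should at least be \emph{contained} in analytic sets of the expected dimension. We will see that this is false too, even if countable unions are allowed. Our aim is to find the correct local statement.\\

Let $X$ be a complex manifold of dimension $n$, countable at infinity. Let $T$ be a positive current of bidimension $(p,p)$ on $X$, $1\leq p\leq n-1$. It is \emph{plurisubharmonic} (psh) if $dd^cT\geq0$ and \emph{pluriharmonic} if $dd^cT=0$. A positive psh current has a Lelong number $\nu(T,x)$ at each point \cite{Sko2}, independent of the coordinates \cite{AB}. Put $E_c:=\{x\in X,\ \nu(T,x)\geq c\}$.

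The \emph{plurifine topology} is the coarsest one for which all local psh functions are continuous. The words ``fine'' and ``finely'' will always refer to it. A function of one variable is \emph{finely holomorphic} if each point of its domain has a compact fine neighborhood on which it is a uniform limit of rational functions \cite{Fug}. In several variables we ask that the function be finely continuous, and finely holomorphic on every complex line. These are the weakly $\mathcal F$-holomorphic functions of \cite{EFW}.

Take a chart and, after a linear change, write the coordinates as $(z,y)\in\C^q\times\C^{n-q}$. A \emph{fine cover of dimension $q$} is a set
$$V=\big\{(z,y),\ z\in W,\ y\in\{y_1(z),\dots,y_N(z)\}\big\},$$
where $W\subset\C^q$ is finely open and $\sum_iF(z,y_i(z))$ is finely holomorphic on $W$ for every polynomial $F$. We allow $N=0$, and for $q=0$ we mean a finite set. We say that $V$ is \emph{defined on $O$} if $O\subset W\times\C^{n-q}$. Then $V\cap O$ is the common zero set of finitely many finely holomorphic functions on $O$, namely the coefficients of the polynomial $\zeta\mapsto\prod_i\zeta\cdot(y-y_i(z))$. Without the word ``finely'', this is the usual local description of an analytic set of pure dimension $q$.

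\begin{theorem}\label{main}
Let $T$ be a positive psh current of bidimension $(p,p)$ on $X$ and let $0<a<b$. Then $X$ is a countable union of finely open sets $O$ with the following property. There is a finite union $V$ of fine covers of dimension at most $p$, defined on $O$, such that
$$E_b\cap O\ \subset\ V\ \subset\ E_a.$$
\end{theorem}

The current $h[Z]$ shows that two levels are needed. The next statement includes consequences in which the plurifine topology does not appear. We write $\HH^m$ for the Hausdorff measure of dimension $m$.

\begin{corollary}\label{cor}
Let $T$ be as above and $c\geq0$.
\begin{enumerate}
\item The set $\{\nu(T,\cdot)>c\}$ is a countable union of fine covers of dimension at most $p$, and it is locally pluripolar.
\item If this set is not empty, it has positive and $\sigma$-finite $\HH^{2q}$ measure for some integer $q\leq p$.
\item If $T$ has no mass on $\{\nu(T,\cdot)>0\}$, then $E_b$ has locally finite $\HH^{2p-2}$ measure for all $b>0$. For $p=1$, it is discrete.
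\item If $\nu(T,\cdot)$ takes no value in $]a,b[$, where $0\leq a<b$, then $E_b$ is finely locally the common zero set of finitely many finely holomorphic functions.
\end{enumerate}
\end{corollary}

Fine analyticity is forced by the problem, even for pluriharmonic currents in $\C^2$.

\begin{theorem}\label{examples}
Consider positive pluriharmonic currents of bidimension $(1,1)$ on open subsets of $\C^2$.
\begin{enumerate}
\item Let $f$ be finely holomorphic on a fine neighborhood of $z_0\in\C$. There is such a current near $(z_0,f(z_0))$ for which $E_1$ contains the graph of $f$ over a fine neighborhood of $z_0$.
\item There is such a current for which $E_1$ is not contained in any countable union of local analytic curves.
\item There is such a current on the unit ball whose non-zero Lelong numbers are all at least $1$, and for which $E_1=\{\nu(T,\cdot)>0\}$ is not analytic.
\end{enumerate}
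\end{theorem}

On compact K\"ahler manifolds, Dinh asked whether Siu's theorem holds for pluriharmonic currents. Vigny \cite{Vig} reduced that question to bidegree $(1,1)$ by means of the Lelong-Skoda transform, which builds on \cite{Sko1,Meo}. Dinh, Nguyen and Nguy\^en \cite{DNN} recently answered it positively. Their proof rests on the duality between the pseudoeffective and movable cones, so it is global in nature.

In the local setting, Alessandrini and Bassanelli \cite{AB} showed that along a given analytic set the Lelong numbers are described by a weakly psh function. Dinh and Lawrence \cite{Din,DL} proved that $\supp T$ is analytic if some $E_c$, $c>0$, is dense in it. At the end of \cite{Din}, Dinh raises the problem of describing $\{\nu(T,\cdot)>0\}$ in general, and asks whether it is analytic when the non-zero Lelong numbers are bounded away from $0$. Theorem \ref{main} gives the description. The answer to the question is no for the usual topology, by Theorem \ref{examples}(3), and yes for the plurifine one, by Corollary \ref{cor}(4).\\

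A psh current has no psh potential, so the $L^2$ proofs of Siu's theorem do not apply. We add a scale parameter to the Lelong-Skoda transform and obtain an exact $2$-form with positive $(1,1)$-part, invariant under a circle action. The use of such forms for pluriharmonic currents comes from \cite{FS}. The moment map of the action tends to $\nu(T,\cdot)$. Symplectic reduction \cite{MW} then plays the role of Kiselman's attenuation of singularities \cite{Kis}. It yields self-intersections of $T$, and inequalities in the spirit of Demailly's \cite{Dem1}. We show that the singular part of a self-intersection lies on fine covers, remove it, and start again in lower dimension, as in the St\"uckrad-Vogel algorithm \cite{SV}. The removal destroys plurisubharmonicity. We restore it by adding a bounded psh function to the Lelong numbers, which is harmless on a fine neighborhood.

\section{Lelong-Skoda transform with a scale parameter}\label{transform}
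We use $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$ and $\beta:=\frac12dd^c|x|^2$. ``Positive'' means weakly positive, see \cite[Chapter III]{Dem2}. For $T$ positive of bidimension $(p,p)$ on an open set of $\C^n$, let $\sigma_T:=T\wedge\beta^p$ and $\nu(T,x,r):=r^{-2p}\sigma_T(B(x,r))$.

We recall three consequences of the Lelong-Jensen formula \cite[Proposition 1]{Sko2} for $T$ positive psh and $p\geq1$. First, $\nu(T,x,r)$ decreases to $\nu(T,x)$ as $r$ decreases to $0$. Second, $\int_0\nu(dd^cT,x,r)\,dr/r<\infty$. As $\nu(dd^cT,x,r)$ is monotone in $r$, integration over $[r,\sqrt r]$ gives
\begin{equation}\label{dini}
\nu(dd^cT,x,r)=o(1/|\log r|).
\end{equation}
Third, if $T$ is pluriharmonic, then
\begin{equation}\label{jensen}
\nu(T,x,r)-\nu(T,x)=\int_{0<|y-x|<r}T\wedge(dd^c\log|y-x|)^p.
\end{equation}

Let $w$ be the coordinate on the punctured unit disc $\D^*$ and $t:=\log|w|$. Let $\xi$ be the generator of the rotations of $w$, normalized by $d^ct(\xi)=1$. For an invariant function $f$ we have $d^cf(\xi)=f_t$, the derivative in $t$. The \emph{moment} of an invariant $1$-form $\alpha$ is $\mu:=\alpha(\xi)$. By Cartan's formula, $\iota_\xi d\alpha=-d\mu$.

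\begin{definition}\rm
A \emph{Lelong family} on an open set $U\subset\C^n$ is a smooth real invariant $1$-form $\alpha$ on $U\times\D^*$, with moment $\mu(x,t)$, such that:
\begin{itemize}
\item[(L1)] $(d\alpha)^{1,1}\geq0$, $\mu_t>0$, and $\mu(x,t)\to+\infty$ as $t\to0$;
\item[(L2)] there is $\nu:U\to\mathbb R$ such that $\mu(x_j,t_j)\to\nu(x)$ whenever $t_j\to-\infty$ and $|x_j-x|=o(e^{t_j})$.
\end{itemize}
We call $\nu$ a \emph{Lelong function} and write $E_c:=\{\nu\geq c\}$.
\end{definition}

A Lelong function is a decreasing limit of continuous functions, so it is upper semicontinuous. Sums and holomorphic pull-backs of Lelong functions are Lelong functions. For a smooth function $P(x,t)$, put $\gamma_P:=P\,d^ct+(1-t)\,d^cP$. The $(1,1)$-part of $df\wedge d^cg$ is symmetric in $f$ and $g$. Hence
\begin{equation}\label{gamma}
(d\gamma_P)^{1,1}=(1-t)\,dd^cP,\qquad\gamma_P(\xi)=P+(1-t)P_t.
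\end{equation}
In particular, $\nu+\psi$ is a Lelong function for every smooth psh function $\psi$ on $U$.

\begin{theorem}\label{LS}
Let $S\leq T$ be positive psh currents of bidimension $(p,p)$, $1\leq p\leq n-1$, on an open set of $\C^n$. Near each point there is a bounded psh function $\psi$ such that
$$\nu(T,\cdot)-\nu(S,\cdot)+\psi$$
is a Lelong function. If $S=0$, we can take $\psi=0$.
\end{theorem}

Fix balls $B_0\Subset B_1\Subset B_2$ around the point, relatively compact in the domain and of diameter less than $1$. Fix $\chi\in\mathcal C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline B_1$. For $x\in B_0$ and $0<|w|\leq1$, set
$$\rho:=\frac{\chi(y)}2\log\frac{|x-y|^2+|w|^2}{2},\qquad\theta:=dd^c\rho,$$
where $dd^c$ acts on $(x,w,y)$. We have $t-1\leq\rho\leq0$. For $y\in B_1$, $\theta$ is positive. For $y\notin B_1$, $\rho$ extends smoothly to $w=0$ with bounded derivatives. In this section $\int$ denotes integration in $y$. For a real current $R$ of bidimension $(p,p)$ in the variable $y$, define the smooth invariant $1$-form
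$$\alpha_R:=2\int R\wedge d^c\rho\wedge\theta^p-d^c\int\rho\,R\wedge\theta^p,$$
and let $\mu_R$ be its moment.

\begin{lemma}\label{formulas}
We have
\begin{align*}
(d\alpha_R)^{1,1}&=\int(R\wedge\theta-\rho\,dd^cR)\wedge\theta^p,\\
\mu_R&=(p+1)\int\rho_t\,R\wedge\theta^p-p\int\rho\rho_t\,dd^cR\wedge\theta^{p-1}.
\end{align*}
\end{lemma}
\emph{Proof.} The current $A:=R\wedge\theta^p$ has bidegree $(n,n)$. Put $A':=\frac i\pi(\partial A\wedge\bar\partial\rho+\partial\rho\wedge\bar\partial A)$. The $(n+1,n+1)$-part of $2d(A\wedge d^c\rho)$ is $2A\wedge\theta+A'$, while $dd^c(\rho A)=A\wedge\theta+A'+\rho\,dd^cA$. This gives the first formula.

Since $\iota_\xi d^c\rho=\rho_t$ and $\iota_\xi\theta=-d\rho_t$, we get, with all differentials now in $y$,
$$\mu_R=\int R\wedge\Big(\rho_t\theta^p-p\,(2d\rho_t\wedge d^c\rho+\rho\,dd^c\rho_t)\wedge\theta^{p-1}\Big).$$
The $(1,1)$-part of $2d\rho_t\wedge d^c\rho+\rho\,dd^c\rho_t$ is $dd^c(\rho\rho_t)-\rho_t\theta$. Stokes' formula gives the result. $\Box$

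\begin{lemma}\label{limit}
Let $T$ be positive psh, $x\in B_0$, $r_j=e^{t_j}\to0$ and $|x_j-x|=o(r_j)$. Then, at the points $(x_j,t_j)$,
$$|t_j|\int\big|\rho_t\,dd^cT\wedge\theta^{p-1}\big|\to0\qquad\text{and}\qquad\mu_T\to\nu(T,x).$$
\end{lemma}
\emph{Proof.} Outside $B_1$ we have $\rho_t=O(r_j^2)$, so that region is negligible. On $B_1$ we have $\rho_t\lesssim r_j^2/(|y-x|^2+r_j^2)$ and $|\theta|\lesssim1/(|y-x|^2+r_j^2)$. Cutting into dyadic annuli, we bound the first integral by a constant times
$$r_j^2+\sum_{i\geq0,\ 2^ir_j\lesssim1}4^{-i}\nu(dd^cT,x,2^ir_j)\ \lesssim\ \nu(dd^cT,x,\sqrt{r_j})+r_j.$$
So the first assertion follows from (\ref{dini}). Since $|\rho|\leq1-t$, the second term of $\mu_T$ tends to $0$ as well.

For the first term, let $T_j$ be the image of $T$ by $y\mapsto v=(y-x)/r_j$. Along a subsequence, $T_j$ converges to a positive current $T_0$ on $\C^n$ such that $\nu(T_0,0,s)=\nu_0:=\nu(T,x)$ for all $s$. By (\ref{dini}), $dd^cT_0=0$. The rescaled kernels are $O((1+|v|^2)^{-p-1})$ and the masses of the balls of radius $s$ are $O(s^{2p})$, uniformly in $j$. So the first term tends to
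$$I:=(p+1)\int\frac{T_0\wedge\theta_0^p}{1+|v|^2},\qquad\theta_0:=\tfrac12dd^c\log(1+|v|^2).$$
Let $u:=\log|v|$. The current $T_0$ has no mass at $0$, and by (\ref{jensen}), $T_0\wedge(dd^cu)^p=0$ outside $0$. So for a smooth function $f$,
$$T_0\wedge(dd^cf(u))^p=(f'^p)'(u)\;T_0\wedge du\wedge d^cu\wedge(dd^cu)^{p-1}\quad\text{outside }0.$$
The choice $f=e^{2u}/2$ shows that the image by $u$ of the measure $T_0\wedge du\wedge d^cu\wedge(dd^cu)^{p-1}$ is $\nu_0\,du$. Hence $T_0\wedge\theta_0^p$ has mass $\nu_0\,(s^2/(1+s^2))^p$ on $\{|v|<s\}$, and $I=(p+1)\nu_0\int_0^1(1-\tau)\,d(\tau^p)=\nu_0$. $\Box$\\

\noindent\emph{Proof of Theorem \ref{LS}.} Put
$$P(x,t):=\int\rho\,dd^cS\wedge\theta^{p-1}+C(|x|^2+|w|^2).$$
For $C$ large, $dd^cP\geq\int_{B_1}dd^cS\wedge\theta^p\geq0$. If $S=0$, take $C=0$. The function $P$ is bounded above since $\rho\leq0$. It is bounded below since, by Stokes' formula, the integral equals $\int S\wedge\theta^p$. Being convex in $t$, it decreases as $t\to-\infty$ to a bounded psh function $\psi$.

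Differentiating and integrating by parts, we get $P_t=p\int\rho_t\,dd^cS\wedge\theta^{p-1}+2C|w|^2$, and a similar formula for $\nabla_xP$. Since $\sigma_{dd^cS}(B(x,s))\lesssim s^{2p-2}$,
$$|\nabla_xP|\lesssim1+\int_{B_2}(|x-y|^2+|w|^2)^{\frac12-p}\,d\sigma_{dd^cS}(y)\lesssim e^{-t}.$$
So $P(x_j,t_j)\to\psi(x)$ along any sequence as in (L2). By Lemma \ref{limit} applied to $S$, $(1-t_j)P_t(x_j,t_j)\to0$. Now define
$$\alpha:=\alpha_{T-S}+\gamma_P+C'd^c\big(|x|^2-\log(1-|w|^2)\big).$$
By Lemma \ref{formulas}, the contribution of $y\in B_1$ to $(d\alpha_{T-S})^{1,1}$ is
$$\int_{B_1}\big((T-S)\wedge\theta-\rho\,dd^cT+\rho\,dd^cS\big)\wedge\theta^p\ \geq\ -(1-t)\,dd^cP.$$
The contribution of $y\notin B_1$ is bounded. By (\ref{gamma}), $(d\alpha)^{1,1}$ is strictly positive for $C'$ large. Then $\mu_t=d\alpha(\partial_t,\xi)>0$, and the last term of $\alpha$ makes $\mu$ tend to $+\infty$ as $t\to0$. Finally, Lemma \ref{limit} and (\ref{gamma}) give (L2) with $\nu=\nu(T,\cdot)-\nu(S,\cdot)+\psi$. $\Box$

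\section{Local self-intersection inequalities}\label{self}
Products of pluriharmonic forms are not pluriharmonic in general. The next lemma is our substitute.

\begin{lemma}\label{powers}
Let $\Omega$ be a smooth closed real $2$-form with $\Omega^{1,1}\geq0$. Then $(\Omega^k)^{k,k}$ is pluriharmonic and $(\Omega^k)^{k,k}\geq(\Omega^{1,1})^k\geq0$.
\end{lemma}
\emph{Proof.} Since $\Omega^k$ is closed, $\partial(\Omega^k)^{k,k}=-\bar\partial(\Omega^k)^{k+1,k-1}$, which is $\bar\partial$-closed. Let $\sigma:=\Omega^{2,0}$. The difference $(\Omega^k)^{k,k}-(\Omega^{1,1})^k$ is a combination, with positive coefficients, of the positive forms $(\Omega^{1,1})^{k-2l}\wedge\sigma^l\wedge\bar\sigma^l$. $\Box$\\

Fix a smooth convex function $g$ on $\mathbb R$, zero on $]-\infty,0]$, with $g'\to+\infty$ at $+\infty$. For $\lambda>0$, choose $s_\lambda>0$ with $g'(s_\lambda)=\lambda$. Let $\alpha$ be a Lelong family on $U$. A \emph{barrier} is a smooth negative psh function $\varphi$ on an open subset of $U$. The form $\alpha_\varphi:=\alpha+d^cg(\varphi-t)$ has moment
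$$\mu_\varphi=\mu-g'(\varphi-t).$$
This function increases in $t$ from $-\infty$ to $+\infty$, with positive derivative. So it has a unique zero $t=\tau(x)$, which is smooth in $x$. Let $\jmath(x):=(x,e^{\tau(x)})$ and define the \emph{reduced forms}
$$A_\varphi:=\jmath^*\alpha_\varphi,\qquad\Omega_\varphi:=dA_\varphi.$$
This construction commutes with restriction to affine subspaces.

\begin{lemma}\label{reduction}
\begin{enumerate}
\item We have $\Omega_\varphi^{1,1}\geq0$. Moreover $\Omega_\varphi^{1,1}\geq\lambda\,dd^c\varphi$ at each point $x$ where $\mu(x,\varphi(x)-s_\lambda)>\lambda$.
\item If $\nu<0$ on a compact set $K$, there is $L$ such that the germ of $A_\varphi$ along $K$ is the same for all barriers $\varphi\leq-L$.
\end{enumerate}
\end{lemma}
\emph{Proof.} Let $J$ be the complex structure and $\Sigma:=\{\mu_\varphi=0\}$. At $\jmath(x)$, the complex hyperplane $H:=T\Sigma\cap JT\Sigma$ does not contain $\partial_t$. So it projects isomorphically onto $\C^n$. Let $\tilde v\in H$ be the lift of $v\in\C^n$. The vector $\jmath_*v-\tilde v$ is vertical and tangent to $\Sigma$, hence a real multiple of $\xi$. The same holds for $\jmath_*(Jv)-J\tilde v$. As $\iota_\xi d\alpha_\varphi=-d\mu_\varphi$ vanishes on $T\Sigma$, we obtain
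$$\Omega_\varphi(v,Jv)=d\alpha_\varphi(\tilde v,J\tilde v)\geq g'(\varphi-\tau)\,dd^c\varphi(v,Jv).$$
Thus $\Omega_\varphi^{1,1}\geq g'(\varphi-\tau)\,dd^c\varphi\geq0$. If $\mu(x,\varphi-s_\lambda)>\lambda$, then $\mu_\varphi>0$ at $t=\varphi-s_\lambda$. So $\tau<\varphi-s_\lambda$ and $g'(\varphi-\tau)\geq\lambda$.

For (2), compactness gives $L$ such that $\mu(x,-L)<0$ near $K$. If $\varphi\leq-L$, then $g(\varphi-t)$ vanishes for $t\geq-L$. So near $K$, $\tau$ is the zero of $\mu$ and $A_\varphi=\jmath^*\alpha$. $\Box$

\begin{theorem}\label{inequality}
Let $\nu$ be a Lelong function on $U\subset\C^m$. Let $B\Subset U$ be open, with $\nu<0$ on $\partial B$, and let $L$ be given by Lemma \ref{reduction}(2) for $K=\partial B$. Then for every barrier $\varphi\leq-L$ defined near $\overline B$,
$$\sum_{x\in B}\max(\nu(x),0)^m\ \leq\ \int_B\Omega_\varphi^m,$$
and the right-hand side does not depend on $\varphi$.
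\end{theorem}
\emph{Proof.} The last assertion follows from Lemma \ref{reduction}(2) and Stokes' formula. Take distinct points $x_1,\dots,x_N\in B$ and numbers $0<\lambda_i<\nu(x_i)$. Fix $0<\kappa<1$ and $R>0$. For $0<\eta\leq1$, consider
$$\varphi:=\frac\kappa2\sum_i\log(|x-x_i|^2+\eta^2)-C,$$
where $C$ is independent of $\eta$ and such that $\varphi\leq-L$ near $\overline B$. On $B(x_i,R\eta)$, $e^\varphi$ is comparable to $\eta^\kappa$, and $\eta=o(\eta^\kappa)$. So for $\eta$ small, (L2) gives $\mu(x,\varphi(x)-s_{\lambda_i})>\lambda_i$ on that ball. By Lemmas \ref{powers} and \ref{reduction}, $\Omega_\varphi^m\geq0$ on $B$, and on that ball
$$\Omega_\varphi^m\geq(\kappa\lambda_i)^m\big(\tfrac12dd^c\log(|x-x_i|^2+\eta^2)\big)^m.$$
Hence $\int_B\Omega_\varphi^m\geq\big(\kappa R^2/(1+R^2)\big)^m\sum_i\lambda_i^m$. Let $R\to\infty$, $\kappa\to1$ and $\lambda_i\to\nu(x_i)$. $\Box$

\begin{corollary}\label{maximum}
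Let $\nu$ be a Lelong function and $\psi$ a psh function near the closure of a bounded open set $B$. If $\nu+\psi<0$ on $\partial B$, then $\{\nu+\psi>0\}\cap B$ is at most countable.
\end{corollary}
\emph{Proof.} Take smooth psh functions $\psi_j$ decreasing to $\psi$ near $\overline B$. By upper semicontinuity, $\nu+\psi_j<0$ on $\partial B$ for $j$ large. Apply Theorem \ref{inequality} to $\nu+\psi_j$. $\Box$\\

We use Shiffman's lemma \cite{Shi}: if $A\subset\C^n$ satisfies $\HH^{2p+s}(A)=0$ with $s>0$, then $\HH^s(A\cap M)=0$ for almost every complex $(n-p)$-plane $M$ through a given point.

\begin{lemma}\label{slices}
Let $\nu$ be a Lelong function on $U\subset\C^n$ with $\HH^{2p+2}(E_a)=0$, where $0\leq p\leq n-1$. Let $\delta>a$ and $x\in U$. Then for almost every $(n-p)$-plane $M$ through $x$, the set $E_\delta\cap M$ is finite near $x$.
\end{lemma}
\emph{Proof.} Almost every $M$ satisfies $\HH^2(E_a\cap M)=0$. Fix such an $M$. Using Shiffman's lemma again, choose coordinates $(z,y)\in\C\times\C^{n-p-1}$ on $M$, centered at $x$, with $\HH^1(E_a\cap\{z=0\})=0$. There are then a disc $\Delta$ and a ball $B$, centered at $0$, such that $\nu<a$ on $\overline\Delta\times\partial B$. If $p=n-1$, $B$ is a point and $\partial B$ is empty.

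The function $G(z):=\max\big(a,\max_{\overline B}\nu(z,\cdot)\big)$ is bounded, upper semicontinuous, and equal to $a$ almost everywhere. Choose a disc $D\Subset\Delta$ centered at $0$ such that $G=a$ almost everywhere on $\partial D$. There is a harmonic polynomial $h$ with $h>G$ on $\partial D$ and $h(0)<\delta$. Then $h>a$ on $\overline D$, so $\nu-h<0$ on the boundary of $D\times B$. Near $x$, the function $\nu-h$ is bounded below by a positive constant on $E_\delta$. Theorem \ref{inequality} gives the result. $\Box$

\begin{proposition}\label{current}
Let $\nu$ be a Lelong function on $U\subset\C^n$ with $\HH^{2p+2}(E_a)=0$, where $1\leq p\leq n-1$. Put $k:=n-p$. Let $\delta>a$ and let $\Omega_\varphi$ denote the reduced forms of $\alpha-\delta\,d^ct$, whose Lelong function is $\nu-\delta$.
\begin{enumerate}
\item If $K$ is compact in an open set $U'\subset U$, there are $L$ and $C$ such that $\int_K\Omega_\varphi^k\wedge\beta^p\leq C$ for all barriers $\varphi\leq-L$ on $U'$.
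\item There is a positive pluriharmonic current $Q$ of bidimension $(p,p)$ on $U$, smooth outside $E_\delta$, such that $\nu(Q,\cdot)\geq(\nu-\delta)^k$ on $E_\delta$.
\end{enumerate}
\end{proposition}
\emph{Proof.} Fix $x\in K$. For generic affine coordinates centered at $x$, all coordinate $k$-planes satisfy the conclusion of Lemma \ref{slices}. Write one of them as $\{z=0\}$, with $(z,y)\in\C^p\times\C^k$. There is a product of balls $\Delta\times B\Subset U'$, centered at $x$, such that $\nu<\delta$ on $\overline\Delta\times\partial B$. For $L$ large and $\varphi\leq-L$, the integrals $\int_{\{z\}\times B}\Omega_\varphi^k$ do not depend on $\varphi$. Hence neither does $\int_{\Delta\times B}\Omega_\varphi^k\wedge(dd^c|z|^2)^p$. The integrands are positive. Summing over the coordinate planes bounds the mass near $x$, and (1) follows.

By (1) and Lemma \ref{powers}, the forms $Q_L:=(\Omega_{-L}^k)^{k,k}$, given by the constant barriers, converge along a sequence $L\to\infty$ to a positive pluriharmonic current $Q$. By Lemma \ref{reduction}(2), $Q$ is smooth outside $E_\delta$. Let $x\in E_\delta$. By (\ref{jensen}) and Crofton's formula \cite[Chapter III, Section 7]{Dem2},
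$$\nu(Q_L,x,r)=\int\Big(\int_{M\cap B(x,r)}\Omega_{-L}^k\Big)\,dM,$$
where $dM$ is the invariant probability measure on the $k$-planes through $x$. For almost every $M$, small spheres of $M$ centered at $x$ avoid $E_\delta$. So by Theorem \ref{inequality}, the inner integral is at least $(\nu(x)-\delta)^k$ for $L$ large. Fatou's lemma gives $\liminf_L\nu(Q_L,x,r)\geq(\nu(x)-\delta)^k$. Thus $\sigma_Q(\overline B(x,r))\geq(\nu(x)-\delta)^kr^{2p}$ for all small $r$. $\Box$

\section{Singular part of the self-intersection}\label{singular}
We show here that the restriction of $Q$ to $E_\delta$ is psh. We begin with a known estimate of Chern-Levine-Nirenberg type, see \cite{DS}.

\begin{lemma}\label{CLN}
Let $K$ be compact in an open set $U\subset\C^n$. Let $\Theta$ be a positive pluriharmonic current of bidimension $(1,1)$ on $U$, and $v$ a smooth psh function with $0\leq v\leq1$. Then $\int_K\Theta\wedge dd^cv\leq C\|\Theta\|_U$, where $C$ depends only on $K$ and $U$.
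\end{lemma}
\emph{Proof.} Let $\chi$ be a cut-off function equal to $1$ on $K$, and $I:=\int\chi^2dv\wedge d^cv\wedge\Theta$. Expand the identity $\langle\Theta,dd^c(\chi^2v^2)\rangle=0$. Since $dd^c(v^2)\geq2dv\wedge d^cv$, the Cauchy-Schwarz inequality gives $I\lesssim\|\Theta\|_U+(I\|\Theta\|_U)^{1/2}$. So $I\lesssim\|\Theta\|_U$. Expanding $\langle\Theta,dd^c(\chi^2v)\rangle=0$ in the same way gives the lemma. $\Box$

\begin{proposition}\label{polar}
Let $\nu$ be a Lelong function on $U\subset\C^n$, $n\geq2$. If $E_a$ has Lebesgue measure zero, then $E_b$ is locally pluripolar for all $b>a$.
\end{proposition}
\emph{Proof.} Let $B\Subset U$ be a ball and $K\subset E_b\cap B$ a compact set. By \cite{BT1}, it is enough to show that $\int_K(dd^cv)^n=0$ for every psh function $v$ on $B$ with $0\leq v\leq1$. Choose balls $B'\Subset B''\Subset B$ with $K\subset B'$, and let $v_\varepsilon$ be the regularizations of $v$ by convolution.

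Fix $a<\delta<b$ and $\lambda:=b-\delta$. We use the family $\alpha-\delta\,d^ct$, with moment $\mu$, and the barriers $\varphi:=L(v_\varepsilon-2)$. They satisfy $-2L\leq\varphi\leq-L$. We have $\mu(\cdot,-2L-s_\lambda)>\lambda$ on $K$, hence on an open neighborhood $O_L\subset B'$ of $K$ which does not depend on $\varepsilon$. By Lemma \ref{reduction}, $\Omega_\varphi^{1,1}\geq\lambda L\,dd^cv_\varepsilon$ on $O_L$. The forms $\Omega_\varphi^{1,1}\wedge(dd^cv_\varepsilon)^j\wedge\beta^{n-2-j}$ are positive and pluriharmonic. Applying Lemma \ref{CLN} to them successively, we obtain
$$\lambda L\int_{O_L}(dd^cv_\varepsilon)^n\leq\int_{B'}\Omega_\varphi^{1,1}\wedge(dd^cv_\varepsilon)^{n-1}\lesssim\int_{B''}\Omega_\varphi\wedge\beta^{n-1}.$$
By Proposition \ref{current}(1) with $p=n-1$, the last integral is bounded for $L$ large and $\varepsilon$ small. Letting $\varepsilon\to0$ gives $\int_K(dd^cv)^n=O(1/L)$. $\Box$\\

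The next proof follows the cut-off arguments of \cite{Bas,DEE,DS}. Our set need not be complete pluripolar. The smoothness assumption makes up for this.

\begin{proposition}\label{cutoff}
Let $Q$ be a positive pluriharmonic current of bidimension $(p,p)$, $p\geq1$, which is smooth outside a closed locally pluripolar set $E$. Then $\mathbf 1_EQ$ is psh.
\end{proposition}
\emph{Proof.} We work on a small ball. Let $u<0$ be psh near its closure, with $u\not\equiv-\infty$ and $u=-\infty$ on $E$. The set $\{u=-\infty\}\setminus E$ has Lebesgue measure zero, so it has no $\sigma_Q$-mass. Hence $e^{u/j}\to1-\mathbf 1_E$ in $L^1(\sigma_Q)$. Regularizing $u$, we find smooth psh functions $0<v_j<1$ with the same limit.

Let $\Theta$ be the product of $Q$ with a constant strongly positive $(p-1,p-1)$-form, and let $\chi\geq0$ be a test function. Since $\langle\Theta,dd^c(\chi v_j)\rangle=0$ and $dd^cv_j\geq0$,
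\begin{equation}\label{cross}
\langle v_j\Theta,dd^c\chi\rangle\leq-2\langle\Theta,d\chi\wedge d^cv_j\rangle.
\end{equation}
Define $f$ on $[0,1]$ by $f(0)=f'(0)=0$ and $f''(s)=(s(1-s))^{-1/2}$. It is bounded, convex and increasing. Lemma \ref{CLN}, applied to a multiple of $f(v_j)$, bounds the mass of $f''(v_j)\,dv_j\wedge d^cv_j\wedge\Theta$ on $\supp\chi$. By the Cauchy-Schwarz inequality,
$$|\langle\Theta,d\chi\wedge d^cv_j\rangle|^2\lesssim\int\sqrt{v_j(1-v_j)}\;d\chi\wedge d^c\chi\wedge\Theta\longrightarrow0.$$
So (\ref{cross}) gives $dd^c((1-\mathbf 1_E)\Theta)\leq0$, that is, $dd^c(\mathbf 1_E\Theta)\geq0$. $\Box$

\section{Construction of fine covers}\label{covers}
The sets $\{x\in B,\ u(x)>0\}$, with $B$ a ball and $u$ psh on $B$, form a basis of the plurifine topology \cite{BT2,EFW}. So a non-empty finely open set has positive Lebesgue measure. Consequently, if a finely continuous map on a finely open set takes its values in a closed set almost everywhere, it does so everywhere. We use this freely. We also need two results in one variable.
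\begin{itemize}
\item[(F)] Let $f$ be of class $W^{1,2}_{\rm loc}$ on a disc. If $f$ is finely continuous on a finely open subset $W$, and $\bar\partial f=0$ almost everywhere on $W$, then $f$ is finely holomorphic on $W$ (\cite{Fug}, see also \cite{EEW}).
\item[(CZ)] At almost every point, a subharmonic function has a Taylor expansion of order two in the $L^1$ sense (\cite{CZ}, see also \cite{ABC}).
\end{itemize}
By the submean inequality, the Taylor polynomial in (CZ) has non-negative Laplacian. Such an expansion is also an approximate expansion, that is, one valid along a set of density one. Approximate expansions are unique and obey the chain rule.

In this section $\Delta\subset\C^q$ and $B\subset\C^k$ are balls, with $q,k\geq1$ and $B$ of diameter less than $1$. We write $\pi(z,y):=z$. We fix a Lelong function $\nu$ near $\overline\Delta\times\overline B$ such that
$$\nu<a\quad\text{on }\overline\Delta\times\partial B.$$
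Theorem \ref{inequality}, applied on the fibers with one constant barrier, gives a constant $C$ such that
\begin{equation}\label{fibers}
\sum_{y\in B}\max(\nu(z,y)-a,0)^k\leq C\qquad\text{for all }z\in\Delta.
\end{equation}
Let $\Phi_m(z)$ be the sum of the $m$ largest values of $\max(\nu(z,\cdot)-a,0)$, counted with repetition, and $\Phi_0:=0$. For $m\geq1$ and a smooth psh function $\Psi\leq0$ near $\overline\Delta\times\overline B^m$, put
$$\Phi_m^\Psi(z):=\max\Big\{\Phi_{m-1}(z),\ \sup\Big(\sum_{i\leq m}(\nu(z,y_i)-a)+\Psi(z,y_1,\dots,y_m)\Big)\Big\}.$$
The supremum is over distinct points $y_i\in\overline B$. For $\Psi=0$ we recover $\Phi_m$. The next lemma is modeled on the Hartogs-Oka theory of analytic multifunctions.

\begin{lemma}\label{sums}
The function $\Phi_m^\Psi$ is equal almost everywhere to a bounded psh function $\widetilde\Phi_m^\Psi$ on $\Delta$.
\end{lemma}
\emph{Proof.} Fix $\varepsilon>0$. Put $F_0:=0$ and, for $1\leq j\leq m$,
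$$F_j(z,y_1,\dots,y_j):=\sum_{i\leq j}(\nu(z,y_i)-a)+\varepsilon\sum_{i<l\leq j}\log|y_i-y_l|,$$
adding the term $\Psi$ when $j=m$. Each $F_j$, $j\geq1$, is the sum of a Lelong function and a psh function. Let $G(z):=\max_{j\leq m}\max_{\overline B^j}F_j(z,\cdot)$. This function is bounded and upper semicontinuous, and it increases to the bounded function $\Phi_m^\Psi$ as $\varepsilon$ decreases to $0$. So it is enough to show that $dd^cG\geq0$ in the sense of distributions.

Let $D\Subset\Delta$ be a disc in a complex line, and $h$ a harmonic polynomial with $h>G$ on $\partial D$. We claim that for each $j$ there is a polar set $A_j$ such that $F_j\leq h$ on $(D\setminus A_j)\times\overline B^j$. For $j=0$, this is the minimum principle. Assume the claim for $j-1$. Take $v\leq0$ subharmonic near $\overline D$, with $v\not\equiv-\infty$ and $v=-\infty$ on $A_{j-1}$. For $\kappa>0$,
$$F_j+\kappa v-h<0\quad\text{on the boundary of }D\times B^j.$$
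This is clear if $z\in\partial D$. If some $y_i$ lies in $\partial B$, then $F_j$ is at most the value of $F_{j-1}$ at the other points plus the negative number $\nu(z,y_i)-a$, and the inequality follows again. By Corollary \ref{maximum}, $F_j+\kappa v\leq h$ outside a countable set. Letting $\kappa\to0$ along a sequence proves the claim.

Thus $G\leq h$ almost everywhere on $D$. Approximating $G_{|\partial D}$ from above, we see that $G$ is bounded almost everywhere on $D$ by the Poisson integral of $G_{|\partial D}$. This holds for every disc. By Fubini's theorem it also holds for the convolutions of $G$ with a smoothing kernel. These are continuous, so they satisfy the submean inequality and are psh. $\Box$

\begin{proposition}\label{top}
Let $b>a$. Let $E_b'$ be the set of $x\in\Delta\times B$ such that $\pi(E_b\cap O)$ has positive Lebesgue measure for every neighborhood $O$ of $x$. Then $\Delta$ is a countable union of finely open sets $W$, over each of which there is a fine cover $V$ of dimension $q$ with
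$$E_b'\cap(W\times B)\subset V\subset E_a.$$
\end{proposition}
\emph{Proof.} Put $h_0:=+\infty$ and $h_m:=a+\widetilde\Phi_m-\widetilde\Phi_{m-1}$ for $m\geq1$. The function $h_m$ is finely continuous. Almost everywhere it is the $m$-th largest value of $\max(\nu(z,\cdot),a)$. By (\ref{fibers}), the inequalities $a\leq h_{m+1}\leq h_m\leq a+(C/m)^{1/k}$ hold almost everywhere, hence everywhere. So $\Delta$ is covered by the finely open sets
$$W:=\{h_N>\lambda+\eta,\ h_{N+1}<\lambda-\eta\},$$
where $N\geq0$ and $\lambda,\eta$ are rational numbers with $a<\lambda-\eta<\lambda+\eta<b$. Fix one of these sets. For almost every $z\in W$, there are exactly $N$ points $y_1(z),\dots,y_N(z)$ where $\nu(z,\cdot)>\lambda+\eta$. At all other points of the fiber, $\nu(z,\cdot)<\lambda-\eta$. If $N=0$, put $V:=\emptyset$ and go to Step 3.\\

\noindent\emph{Step 1: fine continuity.} Let $\Psi$ be as in Lemma \ref{sums} with $m=N$, symmetric in the $y_i$, and with $-\eta\leq\Psi\leq0$. Replacing the $y_i(z)$ by another set of $N$ points lowers the sum of the values of $\nu$ by at least $2\eta$. Also $\Phi_{N-1}\leq\Phi_N-2\eta$. Therefore
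\begin{equation}\label{key}
\widetilde\Phi_N(z)+\Psi(z,y_1(z),\dots,y_N(z))=\widetilde\Phi_N^\Psi(z)\quad\text{for almost every }z\in W.
\end{equation}
Let $F$ be a polynomial. Apply (\ref{key}) to small multiples of the real and imaginary parts of $\sum_iF(z,y_i)$, minus $\eta/2$. We find that $\sum_iF(z,y_i(z))$ agrees almost everywhere on $W$ with a function $f_F$ which is a complex linear combination of bounded psh functions on $\Delta$.

Finitely many such sums embed the compact symmetric product of $N$ copies of $\overline B$ in a Euclidean space. So the unordered $N$-tuple $(y_i(z))$ has a finely continuous version defined on all of $W$, and $f_F=\sum_iF(z,y_i(z))$ everywhere on $W$. Let $V$ be the set of points $(z,y_i(z))$, $z\in W$. Since $E_a$ is closed, $V\subset E_a$.\\

\noindent\emph{Step 2: fine holomorphy.} Write $f:=f_F$ and $u:=\widetilde\Phi_N$. Let $R$ bound $|\sum_iF(z,y_i)|$ near $\overline\Delta\times\overline B^N$. For $0<r<1$, let $\ell_r$ be a smooth subharmonic function on $\C$, equal to $\log|\cdot|$ outside the disc of radius $r$, with $\ell_r\geq\log r-1$. For $|\zeta|\leq R+1$, the function
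$$\Psi:=\varepsilon_r\Big(\ell_r\Big(\sum_iF(z,y_i)-\zeta\Big)-\log(2R+1)\Big),\qquad\varepsilon_r:=\frac{\eta}{1+\log((2R+1)/r)},$$
satisfies $-\eta\leq\Psi\leq0$. By (\ref{key}) and fine continuity, $u+\varepsilon_r\ell_r(f-\zeta)$ agrees at \emph{every} point of $W$ with a bounded psh function $u_{r,\zeta}$ on $\Delta$.

Restrict these functions to any complex line $\Lambda$, with affine coordinate $s$. Take $r$ rational and $\zeta\in\mathbb Q[i]$. By (CZ), almost every $s\in W\cap\Lambda$ is a density point of $W\cap\Lambda$ at which $u$, $f$ and all the $u_{r,\zeta}$ have expansions of order two. We denote their coefficients as derivatives. At such a point, the Laplacian of $u_{r,\zeta}$ is non-negative. If $|f(s)-\zeta|>r$, this reads
$$u_{s\bar s}+\varepsilon_r\,{\rm Re}\Big(\frac{f_{s\bar s}}{f-\zeta}-\frac{f_sf_{\bar s}}{(f-\zeta)^2}\Big)\geq0.$$
Suppose that $f_sf_{\bar s}\neq0$. Choose $\zeta$ with $r<|f(s)-\zeta|<2r$ so that the argument of $f_sf_{\bar s}/(f-\zeta)^2$ lies in $]-\pi/4,\pi/4[$. The left-hand side is then at most $u_{s\bar s}+\varepsilon_r(C_1/r-C_2/r^2)$ with $C_2>0$. This tends to $-\infty$ as $r\to0$, a contradiction.

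So $f_sf_{\bar s}=0$ almost everywhere on $W\cap\Lambda$. Adding to $F$ a suitable affine function of $z$ replaces $f$ by $f+s$ on $\Lambda$. Hence $(f_s+1)f_{\bar s}=0$ as well, and $f_{\bar s}=0$ almost everywhere on $W\cap\Lambda$. Bounded subharmonic functions belong to $W^{1,2}_{\rm loc}$, and their weak and approximate first derivatives agree almost everywhere. By (F), $f$ is finely holomorphic on $W\cap\Lambda$. Thus $V$ is a fine cover.\\

\noindent\emph{Step 3: $V$ contains $E_b'\cap(W\times B)$.} Suppose that $(z_0,y_0)\in E_b'\setminus V$ with $z_0\in W$. Put
$$\Psi(y):=\kappa\sum_{i\leq N}\log(|y-y_i(z_0)|^2+r^2).$$
Choose $\kappa>0$ small, then $r>0$ small. We get $\Psi\leq0$ near $\overline B$, $\Psi(y_0)>\lambda-b$, and $\Psi<a-\max_{\overline\Delta\times\overline B}\nu$ near the points $y_i(z_0)$. By the definition of $E_b'$ and the upper semicontinuity of $\widetilde\Phi_1^\Psi$,
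$$\widetilde\Phi_1^\Psi(z_0)\geq b-a+\Psi(y_0)>\lambda-a.$$
On the other hand, for almost every $z$ in a fine neighborhood of $z_0$, the function $\nu(z,\cdot)-a+\Psi$ is negative at the points $y_i(z)$ and less than $\lambda-a$ elsewhere. So $\widetilde\Phi_1^\Psi(z_0)\leq\lambda-a$, a contradiction. $\Box$

\section{Generalized Siu's theorem}\label{proof}
We recall the density theorem \cite[Theorem 6.9]{Mat}. If a Radon measure $\sigma$ satisfies $\limsup_{r\to0}r^{-m}\sigma(B(x,r))\geq c>0$ at each point of a Borel set $A$, then
\begin{equation}\label{density}
\HH^m(A)\leq C_m\,c^{-1}\sigma(A).
\end{equation}

\begin{theorem}\label{abstract}
Let $\nu$ be a Lelong function on $U\subset\C^n$, let $a<b$, and assume that $\HH^{2p+2}(E_a)=0$, where $0\leq p\leq n-1$. Then $U$ is a countable union of finely open sets $O$ such that $E_b\cap O\subset V\subset E_a$ for some finite union $V$ of fine covers of dimension at most $p$ defined on $O$.
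\end{theorem}
\emph{Proof.} The statement is local for the usual topology, so we may shrink $U$ around a given point $x_0$. We argue by induction on $p$. For $p=0$, the set $E_b$ is locally finite by Lemma \ref{slices}.

Let $p\geq1$, $k:=n-p$ and $a<a_1<\delta<b$. Let $Q$ be the current of Proposition \ref{current} and put
$$S:=\mathbf 1_{E_\delta}Q.$$
By Propositions \ref{polar} and \ref{cutoff}, $S$ is psh. We treat separately the support of $S$ and the rest of $E_b$.\\

\noindent\emph{The support of $S$.} For a linear map $\pi:\C^n\to\C^p$, let $\sigma_\pi:=S\wedge\pi^*(dd^c|z|^2)^p$. At $\sigma_S$-almost every point, the density of $\sigma_\pi$ with respect to $\sigma_S$ is a non-zero real polynomial in $\pi$. By Fubini's theorem, for almost every $\pi$ these two measures have the same null sets. By Lemma \ref{slices}, we can also assume that the fiber of $\pi$ through $x_0$ is a $k$-plane which meets $E_{a_1}$ in a finite set near $x_0$. In adapted coordinates we get a small product of balls $\Delta\times B$, centered at $x_0$, with $\nu<a_1$ on $\overline\Delta\times\partial B$.

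In this product, $\pi$ is proper on $\supp S\subset E_\delta$. The direct image of $S$ is a current of degree $0$ on $\Delta$ with positive $dd^c$, hence a locally integrable function. So the direct image of $\sigma_\pi$ is absolutely continuous. If $O$ is a neighborhood of a point of $\supp S$, then $\sigma_\pi(E_\delta\cap O)>0$, and therefore $\pi(E_\delta\cap O)$ has positive measure. In the notation of Proposition \ref{top}, this means that $\supp S\cap(\Delta\times B)\subset E_\delta'$. That proposition, with the levels $a_1<\delta$, covers $\Delta\times B$ by countably many finely open sets $W\times B$. On each of them, $\supp S$ lies in a fine cover of dimension $p$ contained in $E_{a_1}$.\\

\noindent\emph{The rest of $E_b$.} Let $R:=Q-S$ and $\nu_R:=\nu(Q,\cdot)-\nu(S,\cdot)$. The function $\nu_R$ is the $2p$-dimensional density of $\sigma_R$. It vanishes outside $E_\delta$, where $Q$ is smooth. Put $\varepsilon:=(b-\delta)^k/4$. Since $\sigma_R(E_\delta)=0$, inequality (\ref{density}) gives
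$$\HH^{2p}(\{\nu_R\geq\varepsilon\})=0.$$
By Proposition \ref{current}(2), $\nu_R\geq4\varepsilon$ on $E_b\setminus\supp S$.

By Theorem \ref{LS}, there is a bounded psh function $\psi$ near $x_0$ such that $\nu':=\nu_R+\psi$ is a Lelong function. For $s\in\mathbb Q$, consider the open set $U_s:=\{\psi<s+\varepsilon\}$ and its finely open subset $O_s:=\{|\psi-s|<\varepsilon\}$. The $O_s$ cover a neighborhood of $x_0$, and
$$(E_b\setminus\supp S)\cap O_s\subset\{\nu'\geq s+3\varepsilon\},\qquad\{\nu'\geq s+2\varepsilon\}\cap U_s\subset\{\nu_R\geq\varepsilon\}\subset E_a.$$
So the induction hypothesis applies to $\nu'$ on $U_s$, with the levels $s+2\varepsilon<s+3\varepsilon$. It covers $O_s$ by countably many finely open sets. On each of them, $E_b\setminus\supp S$ lies in a finite union of fine covers of dimension at most $p-1$ contained in $E_a$. The intersections of these finely open sets with the sets $W\times B$ have the required property. $\Box$\\

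\noindent\emph{Proof of Theorem \ref{main}.} By Theorem \ref{LS} with $S=0$, $X$ is covered by countably many charts in which $\nu(T,\cdot)$ is a Lelong function. By (\ref{density}), $E_a$ has locally finite $\HH^{2p}$ measure. So Theorem \ref{abstract} applies. $\Box$\\

\noindent\emph{Proof of Corollary \ref{cor}.} Put $A:=\{\nu(T,\cdot)>c\}$. For (1), apply Theorem \ref{main} and Proposition \ref{polar} with $a=c+1/j$ and $b=c+2/j$, for all $j\geq1$.

Suppose that $\HH^{2q+2}(A)=0$ for some $0\leq q\leq p$. Then $E_b$ has locally finite $\HH^{2q}$ measure for all $b>c$. This follows from Lemma \ref{slices} if $q=0$, and from Proposition \ref{current}(2) and (\ref{density}) otherwise. The assumption holds for $q=p$, and the smallest such $q$ gives (2). In the situation of (3), it holds for $c=0$ and $q=p-1$, by (\ref{density}).

For (4), apply Theorem \ref{main} to the levels $(a+b)/2$ and $b$, which define the same set. $\Box$

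\section{Examples of pluriharmonic currents}
This section contains the proof of Theorem \ref{examples}.

\begin{lemma}\label{graph}
Let $u\geq0$ be subharmonic on a disc $D$. Let $f_N$ be holomorphic functions near $\supp u$, such that $f_N$ and $f_N'$ converge uniformly on $\supp u$. Assume that $f:=\lim f_N$ satisfies $\sup|f|<R$. Then there is a positive pluriharmonic current $T$ on $D\times\{|z_2|<R\}$ with $\nu(T,(z,f(z)))\geq u(z)$ for all $z\in\supp u$.
\end{lemma}
\emph{Proof.} Let $\Gamma_N(z):=(z,f_N(z))$, $\Gamma(z):=(z,f(z))$ and $m:=dd^cu$. The positive currents $S_N:\phi\mapsto\int u\,\Gamma_N^*\phi$ satisfy $dd^cS_N=(\Gamma_N)_*m$ and $\nu(S_N,\Gamma_N(z))=u(z)$. They converge to a positive current $S$ with $dd^cS=\Gamma_*m$. By monotonicity, $\nu(S_N,\Gamma_N(z),r)\geq u(z)$ for all small $r$. Hence $\nu(S,\Gamma(z))\geq u(z)$. The current
$$S':=\int\log\frac{2R}{|z_2-f(\zeta)|}\,[z_1=\zeta]\;dm(\zeta)$$
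is positive and $dd^cS'=-\Gamma_*m$. Take $T:=S+S'$. $\Box$\\

\noindent\emph{Proof of Theorem \ref{examples}(1).} By \cite{Fug}, $z_0$ has a compact fine neighborhood $K$ on which $f$ is a uniform limit of rational functions, with poles outside $K$, whose derivatives also converge uniformly. There is a subharmonic function $v$ on a disc around $z_0$ with $v(z_0)=2$ and $\{v>0\}\subset K$. Apply Lemma \ref{graph} to $u:=\max(v,0)$. Then $E_1$ contains the graph of $f$ over $\{v>1\}$. $\Box$\\

\noindent\emph{Proof of Theorem \ref{examples}(2).} We use a series of Borel's type, the classical source of finely holomorphic functions. Let $(a_j)$ be a dense sequence of distinct points of the unit disc $\D$. Put
$$v(z):=1+\sum_j\varepsilon_j\log\frac{|z-a_j|}2,\qquad u:=2\max(v,0).$$
Here the $\varepsilon_j>0$ have so small a sum that $A:=\{u\geq1\}$ has positive area. On $\supp u$ we have $v\geq0$, so $|z-a_j|\geq r_j:=e^{-1/\varepsilon_j}$. Let $d_N$ be the minimum of $1$ and of the distances $|a_i-a_j|$, $i<j\leq N$. Define
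$$c_j:=2^{-j}r_j^2\,(d_j/2)^{j^2},\qquad f_N(z):=\sum_{j\leq N}\frac{c_j}{z-a_j}.$$
Lemma \ref{graph} gives a current for which $E_1$ contains the graph of $f=\lim f_N$ over $A$.

Suppose that countably many local analytic curves cover this graph. Then there are a disc $D\Subset\D$ and a function $g$ holomorphic near $\overline D$, such that $f=g$ on a compact set $A'\subset A\cap D$ of positive area. The holomorphic function $H_N:=(f_N-g)\prod_{j\leq N}(z-a_j)$ is bounded by $C2^N$ on $D$ and by $2^N(d_N/2)^{N^2}$ on $A'$. Fix $a_i\in D$. The two constants theorem gives $\kappa>0$ such that, for all $N\geq i$,
$$c_i\,d_N^N\leq|H_N(a_i)|\lesssim2^N(d_N/2)^{\kappa N^2}.$$
This fails for $N$ large. $\Box$\\

\noindent\emph{Proof of Theorem \ref{examples}(3).} Let $Z:=\{z_2=0\}$. For $j\geq1$, let $a_j:=2^{-j}$, $r_j:=\exp(-2^j)$ and $x_j:=(a_j,r_j)$. Let $m_j$ be the uniform probability measure on the circle $\{|z_1-a_j|=r_j\}$ of $Z$. For $y$ in this circle, let $L_{j,y}$ be the line through $x_j$ and $y$. On the unit ball, define
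\begin{align*}
T_j&:=2^{-j}\int\log\frac2{|x-y|}\,[L_{j,y}]\;dm_j(y),\\
h(z_1)&:=C+\sum_j2^{-j}\log\max(|z_1-a_j|,r_j).
\end{align*}
The discs $\{|z_1-a_j|<a_j/4\}$ are disjoint. So the last sum is at least $-1-\sum_j2^{-j}\log(4/a_j)$, and we can choose $C$ such that $h\geq1$. The current $T_j$ is positive, has mass $O(2^{-j})$, and satisfies $dd^cT_j=-2^{-j}m_j$. Therefore
$$T:=h[Z]+\sum_jT_j$$
is positive and pluriharmonic.

We have $\nu(T,\cdot)\geq1$ on $Z$, and $\nu(T,x_j)\geq2^{-j}\log(\sqrt2/r_j)\geq1$. Near any other point $x$, the current $T$ is bounded by a multiple of the closed current $\sum_j2^{-j}\int[L_{j,y}]\,dm_j(y)$. The Lelong number of the latter at $x$ is $\sum_j2^{-j}m_j\{y,\ x\in L_{j,y}\}=0$. Thus $\{\nu(T,\cdot)>0\}=E_1=Z\cup\{x_j,\ j\geq1\}$. The isolated points $x_j$ accumulate at $0$, so this set is not analytic. $\Box$\\

\noindent\textbf{Open problem.} Does Theorem \ref{examples}(1) extend to fine covers of dimension $q\geq2$? In other words, is every such cover finely locally contained in the set $E_1$ of a positive psh current of bidimension $(q,q)$?

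\end{document}
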